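\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\Fcal{\mathcal F}
\newcommand\Hcal{\mathcal H}
\newcommand\Mcal{\mathcal M}
\newcommand\Sfr{\mathfrak S}
\newcommand\Xb{\overline X}
\newcommand\Yb{\overline Y}
\newcommand\Xh{\widehat X}
\newcommand\Yh{\widehat Y}
\newcommand\pt{{\scriptscriptstyle\bullet}}
\newcommand\trop{\mathrm{trop}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\GC{\operatorname{GC}}
\newcommand\sign{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

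\title[The Leray spectral sequence in weight zero]{The Leray spectral sequence of
the moduli space of pointed curves in weight zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a conjecture of Hainaut and Petersen: the weight zero part of the compactly
supported Leray spectral sequence of $\Mcal_{g,n}\to\Mcal_g$ is the Leray spectral
sequence of the corresponding map of tropical moduli spaces. This follows from a theorem
that holds for every semistable family over a base of any dimension.
\end{abstract}
\maketitle

\section{Introduction}

For a smooth complex variety or Deligne--Mumford stack $X$ that comes with a normal
crossing compactification, let $\Sigma(X)$ be the cone over the dual complex of its
boundary. Deligne's construction of the weight filtration \cite{deligne:hodge} identifies
$H_c^\pt(\Sigma(X))$ with the weight zero part $W_0H_c^\pt(X)$\footnote{All sheaves and
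cohomology groups are rational, and $f_*$ and $f_!$ stand for derived functors.}. For
$X=\Mcal_{g,n}$ this cone is the moduli space $M^\trop_{g,n}$ of tropical curves
\cite{acp}, a fact that underlies the work of Chan, Galatius and Payne \cite{cgp}.

When $g\ge 2$, forgetting the marked points defines maps $\pi:\Mcal_{g,n}\to\Mcal_g$ and
$\rho:M^\trop_{g,n}\to M^\trop_g$, and hence two Leray spectral sequences
\begin{align}
E_2^{p,q}(\pi)&=H_c^p(\Mcal_g;R^q\pi_!\QQ)\Rightarrow H_c^{p+q}(\Mcal_{g,n}),
\label{eq:alg}\\
E_2^{p,q}(\rho)&=H_c^p(M^\trop_g;R^q\rho_!\QQ)\Rightarrow H_c^{p+q}(M^\trop_{g,n}).
\label{eq:trop}
\end{align}
The first is a spectral sequence of mixed Hodge structures. Hainaut and Petersen
conjectured that its weight zero part is naturally isomorphic to the second (\cite{hp};
we follow the formulation in the introduction of \cite{bcgy}). We prove that this is so.
In fact, we show that the same holds for any semistable map in the sense of Abramovich
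and Karu \cite{ak}, with a horizontal boundary allowed (Theorem \ref{thm:main}).

The stalk of $R^q\pi_!\QQ$ at a curve $C$ is $H_c^q(F_n(C))$, where $F_n(C)$ is the space
of $n$ distinct ordered points on $C$. For $n\ge 2$ it has no weight zero part, so that
the conjecture cannot be checked fiber by fiber: all of $W_0E_2(\pi)$ is created at the
boundary of $\Mcal_g$. We first replace $\pi$ by a map which has the same spectral
sequence and admits a proper map to $\rho$. We then estimate weights along the boundary
strata. In the last section we deduce that $W_0E_2(\pi)$ has only two nonzero rows and
that each of them is the cohomology of a graph complex.

That graph complex, and a spectral sequence which has it as its first page, are due to
Bibby, Chan, Gadish and Yun \cite{bcgy}; an earlier form occurs in the work of Turchin and
Willwacher \cite{tw}. According to \cite{bcgy}, Hainaut and Petersen outlined a comparison
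of this spectral sequence with \eqref{eq:trop}. So the statements of Lemma
\ref{lemma:stalk} and Proposition \ref{prop:twoconn} are essentially theirs, and we only
supply proofs. The idea of discarding graphs with a cut vertex is found in \cite{cgv} and
\cite{cgp}. Weight zero parts in a relative setting were studied by Berkovich
\cite{berkovich} for one-parameter degenerations and by Ayoub and Zucker \cite{az} for
motives over a base. The Hodge theory of the Leray spectral sequence is due to Saito
\cite{saito} and, by another method, to Arapura \cite{arapura}.

\section{The weight zero part for a semistable map}

In this section a \emph{stack} is a separated Deligne--Mumford stack of finite type over
$\CC$, which we also regard as an orbispace. We use Saito's mixed Hodge modules
\cite{saito} (see \cite{tubach} for stacks) through the following facts.
\begin{enumerate}
\item[(H1)] The six operations lift to the derived category of mixed Hodge modules, and a
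finite filtration in that category yields a spectral sequence of mixed Hodge structures.
The functor $W_0$ is exact.
\item[(H2)] If an object of this category on a smooth stack has locally constant
cohomology sheaves, then these are admissible variations of mixed Hodge structure and the
canonical filtration $\tau_{\le\pt}$ lifts.
\item[(H3)] If $V$ is an admissible variation with weights $\ge w$ on a smooth stack $U$,
then $H^b(U;V)$ has weights $\ge b+w$.
\item[(H4)] Let $V$ be an admissible variation on the complement $j:U\subset Z$ of a smooth
divisor $D$ with a given equation. Then $(j_*V)|D$ is represented by the complex
$N:\psi V\to\psi V(-1)$ in degrees $0$ and $1$. Here $\psi V$ is the admissible variation of
unipotent nearby cycles, whose Hodge filtration is induced by that of Deligne's extension
of $V$.
\end{enumerate}

Let $\Xb$ and $\Yb$ be smooth proper equidimensional stacks, each endowed with a normal
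crossing divisor, and denote the complements of these divisors by $X$ and $Y$. By a
\emph{branch} at a point we mean a local analytic branch of the divisor at that point. We
assume given a representable morphism $\bar\pi:\Xb\to\Yb$ that is \emph{semistable}. This
means that at every point of $\Xb$ and at its image there are coordinates in which the
divisors are $x_1\cdots x_s=0$ and $y_1\cdots y_r=0$, and in which $\bar\pi$ is given by
\[
y_i=\prod_{l\in J_i}x_l\quad (i\le r),\qquad y_{r+i}=x_{s+i}\quad (i\ge 1),
\]
where $J_1,\dots,J_r$ are disjoint nonempty subsets of $\{1,\dots,s\}$. We say that the
branch $x_l=0$ \emph{lies over} $y_i=0$ if $l\in J_i$, and that it is \emph{horizontal} if
$l$ belongs to no $J_i$.

Write $j:Y\subset\Yb$ for the inclusion and $h:X'\subset\Xb$ for the complement of the
horizontal branches. The restriction $\pi:X\to Y$ of $\bar\pi$ is topologically locally
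trivial. We put
\[
K=\pi_!\QQ,\qquad V^q=\Hcal^q(K),\qquad K'=\bar\pi_*h_!\QQ,
\]
so that $K'|Y=K$. By (H2), $V^q$ is an admissible variation, and the compactly supported
Leray spectral sequence $E(\pi)$, which is defined by the canonical filtration of $K$,
is one of mixed Hodge structures.

\subsection*{Weighted points}
Let $\Xh$ be the orbispace of pairs $(x,\nu)$, where $x\in\Xb$ and $\nu$ assigns a real
number $\ge 0$ to every branch at $x$. In a chart as above it is the subspace of
$\CC^{\dim X}\times\RR_{\ge0}^s$ defined by $x_l\nu_l=0$ for $l=1,\dots,s$. Let $\Xb^{(m)}$ be
the stack of points of $\Xb$ with an ordered list of $m$ distinct branches. It is smooth
and proper, and finite over $\Xb$. The locus in $\Xh$ where exactly $m$ of the numbers
$\nu_l$ are nonzero is $(\Xb^{(m)}\times\RR_{>0}^m)/\Sfr_m$. If we replace each $\Xb^{(m)}$ by
its set of connected components, we obtain the cone complex $\Sigma(X)$, which we regard
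as an ordinary topological space. The quotient map $t_X:\Xh\to\Sigma(X)$ is proper.

Define $\hat\pi:\Xh\to\Yh$ by $\hat\pi(x,\nu)=(\bar\pi(x),\mu)$, where
$\mu_i=\sum_{l\in J_i}\nu_l$. It descends to the \emph{tropicalization}
$\rho:\Sigma(X)\to\Sigma(Y)$ of $\pi$, so that $\rho\, t_X=t_Y\hat\pi$. We denote the
projection $\Yh\to\Yb$ by $u$.

\begin{lemma}\label{lemma:hat}
For the natural map $r:\Xh\to\Yh\times_{\Yb}\Xb$, the complex $r_!\QQ$ is the pull-back of
$h_!\QQ$. Moreover, $\hat\pi_!\QQ\cong u^*K'$, and for every complex $M$ on $\Yb$ we have a
natural isomorphism $H_c^\pt(\Yh;u^*M)\cong H_c^\pt(Y;M)$.
\end{lemma}

\begin{proof}
The fiber of $r$ over $(y,\mu,x)$ is the product of the compact simplices
$\sum_{l\in J_i}\nu_l=\mu_i$ and of one copy of $\RR_{\ge 0}$ for each horizontal branch at
$x$. So over $X'$ the map $r$ is proper with contractible fibers. The other fibers have no
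compactly supported cohomology, because $H_c^\pt(\RR_{\ge0})=0$. This proves the first
assertion, and the second follows by base change. If we apply the first assertion to the
map from $\Yb$ to a point, for which every branch is horizontal, we find that
$u_!\QQ=j_!\QQ$. The last assertion then follows from the projection formula.
\end{proof}

As $u^*$ commutes with truncation, the lemma identifies the compactly supported Leray
spectral sequence of $\hat\pi$ with $E(\pi)$. On the other hand, $t_X$ and $t_Y$ are proper,
and so they define a morphism $t_Y^*\rho_!\QQ\to\hat\pi_!\QQ$ and a morphism from the
compactly supported Leray spectral sequence $E(\rho)$ to that of $\hat\pi$. This gives a
morphism of spectral sequences
\[
t^*:E(\rho)\to E(\pi),
\]
defined from the second page onward. No choices were made, so it is equivariant for the
automorphisms of $\bar\pi$ that preserve the divisors.

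\begin{theorem}\label{thm:main}
The morphism $t^*$ is an isomorphism of $E(\rho)$ onto $W_0E(\pi)$. In particular,
\[
H_c^p(\Sigma(Y);R^q\rho_!\QQ)\cong W_0H_c^p(Y;R^q\pi_!\QQ)
\]
for all $p$ and $q$, and the isomorphism $H_c^\pt(\Sigma(X))\cong W_0H_c^\pt(X)$ matches the
two Leray filtrations.
\end{theorem}

The proof occupies the rest of this section.

\subsection*{The fibers over a cone}
Fix $a\ge0$ and put $\Xb_a=\Yb^{(a)}\times_{\Yb}\Xb$. A point of $\Xb_a$ is a point $x\in\Xb$
with a list $b_1,\dots,b_a$ of distinct branches at $\bar\pi(x)$. We map $\Yb^{(a)}$ to $\Yh$
by assigning $1$ to the listed branches and $0$ to the others, and we let $\Xh_a$ be the
pull-back of $\Xh$ along this map. By Lemma \ref{lemma:hat}, the projection
$r_a:\Xh_a\to\Xb_a$ satisfies $r_{a!}\QQ=h_!\QQ$ (we suppress pull-backs along finite maps
from the notation). Hence
\[
H_c^q(\Xh_a)=H^q(\Xb_a;h_!\QQ)=H^q(\Yb^{(a)};K').
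\]

For $k\ge 0$, let $\Xb_a^{(k)}$ be the stack of points of $\Xb_a$ with an ordered list of
$a+k$ distinct branches at $x$, subject to two conditions: each is horizontal or lies over
some $b_i$, and over each $b_i$ lies at least one of them. Forgetting the order of the
$b_i$ makes $\Xb_a^{(k)}$ a trivial $\Sfr_a$-covering of a union of components of
$\Xb^{(a+k)}$. So it is smooth and proper, of dimension $\dim\Xb_a-k$. The $\nu$ that occur
in $\Xh_a$ and are supported exactly on such a list make up an open $k$-cell, and
$\Sfr_{a+k}$ acts on the orientations of these cells by the sign character. If we filter
$\Xh_a$ by the number of nonzero $\nu_l$, we thus get a decreasing filtration $L^\pt$ of
$h_!\QQ$ on $\Xb_a$, whose $k$th graded piece is $S^k[-k]$, where
\[
S^k=(\xi_*\QQ\otimes\sign)^{\Sfr_{a+k}}
\]
and $\xi:\Xb_a^{(k)}\to\Xb_a$ is the projection.

\begin{lemma}\label{lemma:lift}
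The filtration $L^\pt$ lifts to mixed Hodge modules, and the induced structure on $S^k$ is
the one it has as a summand of $\xi_*\QQ$.
\end{lemma}

\begin{proof}
Put $d=\dim\Xb_a$. Since $\xi$ is finite with smooth source, $S^k[d-k]$ is a sum of
intersection complexes whose supports have codimension $k$. It follows that $h_!\QQ[d]$ is
perverse and that $L^k[d]$ is its largest perverse subsheaf with support in codimension
$\ge k$. So $L^k[d]$ underlies a mixed Hodge submodule.

The connecting maps give an exact sequence $0\to h_!\QQ\to S^0\to S^1\to\cdots$ whose stalks
are sequences of mixed Hodge structures. At a general point of the support of $S^k$ the
next term vanishes, so that there the stalk of $S^k$ is a quotient of the stalk of the
preceding term. By induction on $k$ it is of type $(0,0)$. A mixed Hodge module structure on
an intersection complex is determined by its restriction to a dense open subset of the
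support, and so $S^k$ carries the asserted structure.
\end{proof}

Let $\Phi_a$ be the quotient of $\Xh_a$ obtained by replacing each $\Xb_a^{(k)}$ by its set of
connected components. The quotient map is proper.

\begin{corollary}\label{cor:fiber}
The map $H_c^q(\Phi_a)\to H_c^q(\Xh_a)=H^q(\Yb^{(a)};K')$ is an isomorphism onto the weight
zero part.
\end{corollary}

\begin{proof}
By Lemma \ref{lemma:lift}, the filtration $L^\pt$ gives a spectral sequence of mixed Hodge
structures with $E_1^{k,b}=(H^b(\Xb_a^{(k)})\otimes\sign)^{\Sfr_{a+k}}$. This term is pure of
weight $b$. The corresponding spectral sequence for $\Phi_a$ maps isomorphically onto the
row $b=0$.
\end{proof}

When $\Yb$ is a point, this is Deligne's description of $W_0H_c^\pt(X)$.

\subsection*{The weights along the boundary}
We next compare $K'$ with $j_*K$.

\begin{lemma}\label{lemma:extension}
The morphism $K'\to j_*K$ induces an isomorphism
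$W_0H^q(\Yb^{(a)};K')\cong W_0H^q(\Yb^{(a)};j_*K)$.
\end{lemma}

\begin{proof}
Let $\bar\jmath$ be the inclusion of $\bar\pi^{-1}Y$ in $\Xb$, and let $Q$ be the cone of
$h_!\QQ\to\bar\jmath_*\bar\jmath^*h_!\QQ$. As $\bar\pi$ is proper, the cone of $K'\to j_*K$ is
$\bar\pi_*Q$. So it suffices to show that $H^\pt(\Xb_a;Q)$ has weights $\ge 2$.

A chart of $\Xb$ is the product of a factor that involves the horizontal coordinates and a
factor that involves the others. The sheaf $h_!\QQ$ comes from the first factor and
$\bar\jmath$ from the second. Hence $Q$ vanishes on the horizontal branches, and at any other
point its stalk is the reduced cohomology of a torus. It follows that on each stratum of
the normal crossing divisor, $\Hcal^c(Q)$ is zero for $c\le 0$, and for $c\ge 1$ is a variation
of type $(c,c)$ with finite monodromy. The compactly supported cohomology of such a
variation is a summand of some $H_c^\pt(Z)(-c)$ with $Z$ a stack, and so has weights
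$\ge 2c$. We conclude by stratifying $\Xb_a$ accordingly.
\end{proof}

Let us say that a variation is \emph{$c$-effective} if it is equal to the step $F^c$ of its
Hodge filtration. By Hodge symmetry its weights are then $\ge 2c$. The variations $V^q$ are
$0$-effective, because their stalks are compactly supported cohomology groups of varieties.

\begin{lemma}\label{lemma:vanishing}
If $V$ is a $0$-effective admissible variation on $Y$, then $W_0H^b(\Yb^{(a)};j_*V)=0$ for
$b\ne0$.
\end{lemma}

\begin{proof}
Let $Y^{(a)}\subset\Yb^{(a)}$ be the open part where there are no branches besides the listed
ones. We first note that the restriction of $j_*V$ to $\Yb^{(a)}$ is the direct image of its
restriction to $Y^{(a)}$. Indeed, at a point with $a+k$ branches the two stalks are
$R\Gamma(\ZZ^{a+k},V)$ and $R\Gamma(\ZZ^k,R\Gamma(\ZZ^a,V))$. So we have a spectral sequence of
mixed Hodge structures
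\[
H^{e}\big(Y^{(a)};\Hcal^c(j_*V)\big)\Rightarrow H^{e+c}(\Yb^{(a)};j_*V).
\]
The same observation shows that $(j_*V)|Y^{(a)}$ is locally obtained by applying the
operation in (H4) $a$ times, once for each branch. If a variation is $c$-effective, then
so is its variation of nearby cycles, and hence the kernel of $N$ is $c$-effective and its
cokernel is $(c+1)$-effective. By induction on $a$, the variation $\Hcal^c(j_*V)|Y^{(a)}$ is
$c$-effective. According to (H3), the displayed term then has weights $\ge e+2c$. Its weight
zero part therefore vanishes unless $e=c=0$.
\end{proof}

\begin{proposition}\label{prop:local}
The composite
\[
H_c^q(\Phi_a)\to H^q(\Yb^{(a)};K')\to H^0(\Yb^{(a)};\Hcal^qK')\to H^0(\Yb^{(a)};j_*V^q)
\]
is an isomorphism onto the weight zero part.
\end{proposition}

\begin{proof}
The filtration of $j_*K$ by the $j_*\tau_{\le q}K$ gives a spectral sequence of mixed Hodge
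structures $H^b(\Yb^{(a)};j_*V^q)\Rightarrow H^{b+q}(\Yb^{(a)};j_*K)$. By Lemma
\ref{lemma:vanishing}, its edge map
\[
H^q(\Yb^{(a)};j_*K)\to H^0(\Yb^{(a)};j_*V^q)
\]
is an isomorphism in weight zero. The morphism $K'\to j_*K$ takes $\tau_{\le q}K'$ to
$j_*\tau_{\le q}K$. So the composite in the statement is also the composite of the map of
Corollary \ref{cor:fiber}, the map of Lemma \ref{lemma:extension} and this edge map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $q$ and put $\Fcal^q=R^q\rho_!\QQ$. The morphism $\Hcal^qK'\to j_*V^q$ is the identity on
$Y$. So by Lemma \ref{lemma:hat}, the map $t^*$ is on the $q$th row of the second page equal
to the composite
\begin{equation}\label{eq:composite}
H_c^p(\Sigma(Y);\Fcal^q)\to H_c^p(\Yh;u^*\Hcal^qK')\xrightarrow{\ \cong\ }
H_c^p(\Yh;u^*j_*V^q)=H_c^p(Y;V^q).
\end{equation}
We filter $\Sigma(Y)$ and $\Yh$ by the number $a$ of nonzero $\mu_i$, and compare the spectral
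sequences that this gives for the first and the last term.

For the last term we obtain
\[
I_1^{a,b}=\big(H^b(\Yb^{(a)};j_*V^q)\otimes\sign\big)^{\Sfr_a}\Rightarrow H_c^{a+b}(Y;V^q).
\]
It comes from tensoring $j_*V^q$ with the filtration of $u_!\QQ=j_!\QQ$. So it is a spectral
sequence of mixed Hodge structures, by Lemma \ref{lemma:lift} applied to the map from $\Yb$
to a point. By Lemma \ref{lemma:vanishing} its weight zero part lies in the row $b=0$.
Hence the edge map $I_2^{p,0}\to H_c^p(Y;V^q)$ is an isomorphism in weight zero.

For the first term, let $\Sigma_a=(\pi_0\Yb^{(a)}\times\RR_{>0}^a)/\Sfr_a$ be the union of the
open $a$-dimensional cones of $\Sigma(Y)$. Rescaling the $\nu_l$ of the branches over each
$b_i$ identifies $\rho^{-1}\Sigma_a$ with $(\Phi_a\times\RR_{>0}^a)/\Sfr_a$, and its preimage in
$\Xh$ with $(\Xh_a\times\RR_{>0}^a)/\Sfr_a$. It follows that $H_c^{a+b}(\Sigma_a;\Fcal^q)$
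vanishes for $b\neq0$ and equals $(H_c^q(\Phi_a)\otimes\sign)^{\Sfr_a}$ for $b=0$. It also
follows that the map from this space to $I_1^{a,0}$ is induced by the map of Proposition
\ref{prop:local}. So the spectral sequence of the first term consists of a single row,
which maps isomorphically onto $W_0I_1^{\pt,0}$. Hence \eqref{eq:composite} is an isomorphism
onto $W_0H_c^p(Y;V^q)$.

This proves the theorem for the second page. Since $W_0$ is exact, it follows for the later
pages. On the abutments, $t^*$ is induced by $t_X$, and so is the isomorphism onto
$W_0H_c^\pt(X)$ given by Corollary \ref{cor:fiber} for the map from $\Xb$ to a point. It
preserves the Leray filtrations and is an isomorphism on their graded pieces.
\end{proof}

The theorem also transfers information from the algebraic side to the tropical side.

\begin{corollary}
If $\bar\pi$ is projective and has no horizontal branches, then the compactly supported
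Leray spectral sequence of $\rho:\Sigma(X)\to\Sigma(Y)$ degenerates at its second page.
\end{corollary}

\begin{proof}
In that case $\pi$ is smooth and projective, so that $K\cong\bigoplus_qV^q[-q]$ by
\cite{deligne:degen}.
\end{proof}

\section{The moduli space of curves and its graph complex}

We now assume $g\ge2$ and endow $\overline\Mcal_{g,n}$ with its Deligne--Mumford boundary. The
branches at a stable pointed curve then correspond to its nodes.

\begin{theorem}\label{thm:conjecture}
The spectral sequence \eqref{eq:trop} is canonically and $\Sfr_n$-equivariantly isomorphic to
the weight zero part of the spectral sequence \eqref{eq:alg}.
\end{theorem}

\begin{proof}
The map $\overline\Mcal_{g,m+1}\to\overline\Mcal_{g,m}$ is the universal curve, and the boundary
of its source consists of the singular fibers and the $m$ sections \cite{knudsen}. At a node
of a fiber it has the form $y=x_1x_2$, with $y$ a smoothing parameter of that node.
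Elsewhere it is smooth, with a horizontal branch along each section. So it is semistable.

In the definition of semistability, the coordinates on the base may be prescribed, as long
as they are adapted to the divisor: a unit in $y_i$ can be absorbed in one of its factors.
Hence a composite of semistable maps is semistable, and this applies to
$\overline\Mcal_{g,n}\to\overline\Mcal_g$. By \cite{acp} we have
$\Sigma(\Mcal_{g,n})=M^\trop_{g,n}$, and the tropicalization of $\pi$ is the tropical
forgetful map. So the assertion is a special case of Theorem \ref{thm:main}.
\end{proof}

It remains to make the second page explicit, for which we assume $n\ge 2$. We keep the
notation $\Fcal^q=R^q\rho_!\QQ$. Recall that a point of $M_g^\trop$ is a stable metric graph $G$
whose vertices carry a genus. We write $F_n(G)$ for the configuration space of the
underlying topological graph. Let $U\subset M_{g,n}^\trop$ be the open subset of curves that
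are obtained by marking $n$ distinct points on such a $G$. Its fiber over $G$ is
$F_n(G)/\Aut(G)$.

\begin{lemma}\label{lemma:stalk}
The natural morphism $(\rho|U)_!\QQ\to\rho_!\QQ$ is an isomorphism. In particular, the stalk
of $\Fcal^q$ at $G$ is $H_c^q(F_n(G))^{\Aut(G)}$.
\end{lemma}

\begin{proof}
We have $\rho^{-1}(G)=\Phi/\Aut(G)$, where $\Phi$ is the space of marked curves obtained by
attaching metric trees to $G$. Retracting the markings onto $G$ defines a map $\Phi\to G^n$,
which is an isomorphism over $F_n(G)$. Suppose that a set $S$ of at least two markings
retracts to the same point. The forest attached there is given by a rooted tree, that is, a
point of $M^\trop_{0,S\cup\{*\}}$, together with the length $\ge 0$ of its root edge. So the
fibers over $G^n\smallsetminus F_n(G)$ have a factor $\RR_{\ge0}$, and therefore have no
compactly supported cohomology.
\end{proof}

Let $B\subset M_g^\trop$ be the open subset of graphs that have no separating point and all
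of whose vertices have genus zero.

\begin{proposition}\label{prop:twoconn}
The map $H_c^p(B;\Fcal^q)\to H_c^p(M_g^\trop;\Fcal^q)$ is an isomorphism. So \eqref{eq:trop} is
the compactly supported Leray spectral sequence of the universal configuration space
$U|B\to B$.
\end{proposition}

\begin{proof}
Contracting all bridges defines a continuous map $\beta$ from $M_g^\trop$ onto the subspace of
bridgeless graphs, and $\beta^{-1}B=B$. So it suffices to show that
$H_c^\pt(\beta^{-1}(G);\Fcal^q)=0$ for every bridgeless $G$ that is not in $B$.

We have $\beta^{-1}(G)=T/\Aut(G)$, where $T$ is the space of graphs $G'$ endowed with an
isomorphism $\beta(G')\cong G$. Note that $H_c^q(F_n(G))=H^q(G^n,\Delta)$, with $\Delta$ the
union of the diagonals, and that this is a homotopy functor of $G$. The contraction
$G'\to G$ is a homotopy equivalence, and so it identifies $H_c^q(F_n(G))$ with
$H_c^q(F_n(G'))$, simultaneously for all $G'\in T$. By Lemma \ref{lemma:stalk} this gives
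\[
H_c^\pt(\beta^{-1}(G);\Fcal^q)=\big(H_c^\pt(T)\otimes H_c^q(F_n(G))\big)^{\Aut(G)}.
\]
If $G$ is a single point, then $F_n(G)$ is empty and we are done.

Otherwise $G$ has a vertex $v$, of genus $w$ say, such that $G\smallsetminus\{v\}$ has $k\ge1$
connected components and $k+w\ge2$. The preimage of $v$ in $G'$ is a tree, and each of the
$k$ components is attached to it at a single point. Consider the distance from the first
attaching point to the subtree spanned by the other attaching points and the vertices of
positive genus. This subtree is nonempty because $k+w\ge 2$, and the distance can be
prescribed independently of the remaining data. So $T$ has a factor $\RR_{\ge0}$, and hence
$H_c^\pt(T)=0$.
\end{proof}

The graphs in $B$ are homotopy equivalent to the wedge $R_g$ of $g$ circles, and so $\Fcal^q|B$
is defined by the representation $H_c^q(F_n(R_g))$ of the outer automorphism group
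$\Out(\pi_1R_g)$. For any representation $A$ of this group, let $\GC^\pt(A)$ be the graph
complex of \cite{bcgy}. It is the cellular cochain complex with compact supports of $B$,
shifted in degree by one:
\[
\GC^{p-1}(A)=\bigoplus_{G}\big(A\otimes\det\QQ^{E(G)}\big)^{\Aut(G)},
\]
where $G$ runs over the combinatorial types in $B$ whose edge set $E(G)$ has $p$ elements.

\begin{corollary}
For $g,n\ge2$ we have an $\Sfr_n$-equivariant isomorphism
\[
W_0H_c^p(\Mcal_g;R^q\pi_!\QQ)\cong H^{p-1}\big(\GC^\pt(H_c^q(F_n(R_g)))\big).
\]
These spaces vanish unless $q\in\{n-1,n\}$. Hence the weight zero part of \eqref{eq:alg}
degenerates at its third page. For $g\le 3$ it degenerates at its second page.
\end{corollary}

\begin{proof}
The isomorphism follows from Theorem \ref{thm:conjecture} and Proposition
\ref{prop:twoconn}. At most one point of a configuration lies at the vertex of $R_g$, and so
$F_n(R_g)$ is a union of open cells of dimension $n-1$ and $n$. This gives the vanishing.
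By \cite[Theorem 1.1]{bcgy}, for $g\le3$ the graph cohomology on the right, summed over all
$p$ and $q$, has the same dimension as $W_0H_c^\pt(\Mcal_{g,n})$. So in that case all
differentials vanish.
\end{proof}

\begin{remark}
For $g\ge 4$ it is left open in \cite{bcgy} whether the one remaining differential
$d_2:E_2^{p,n}\to E_2^{p+2,n-1}$ is zero, and we do not decide this either. What the results
above show is that this combinatorial differential is the weight zero part of a
differential for the fibration $\Mcal_{g,n}\to\Mcal_g$. So it vanishes whenever
\eqref{eq:alg} degenerates at its second page, and a single nonzero value of it, found by a
computation with graphs, would prove that \eqref{eq:alg} does not.
\end{remark}

\end{document}
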